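\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\dv}{\operatorname{div}}
\def\F{\mathcal F}
\def\I{\mathcal I}
\def\W{\mathcal W}
\def\A{\mathcal A}
\def\H{\mathcal H}
\def\eps{\varepsilon}
\def\les{\lesssim}
\def\ges{\gtrsim}
\numberwithin{equation}{section}

\title[Rayleigh's limit for screened charged drops]{Rayleigh's limit for charged drops with small screening length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Debye--H\"uckel model of a charged liquid drop. It was proposed by Muratov and Novaga as a substitute for Rayleigh's model, in which the ball is never a local minimizer. We show that Rayleigh's critical charge is recovered as the screening length $\ell$ tends to zero: it is the threshold for the minimality of the ball under all perturbations which are small in $L^1$ or in the Hausdorff distance, and we find the sharp size of these neighborhoods. We also solve the global problem for small $\ell$. Balls are the only minimizers up to a charge of order $\sqrt\ell$, and beyond this charge there is no minimizer. The permittivity of the liquid is arbitrary.
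\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is about the stability of a spherical drop of conducting liquid. Rayleigh \cite{Ray} found by linearization that a drop of radius $R$, surface tension $\sigma$ and charge $q$ is stable as long as $q^2<64\pi^2\eps_0\sigma R^3$. This value is confirmed by experiments \cite{Duft}, and it is the first bifurcation point for smooth equilibria \cite{FF}. However, his energy has no such threshold. It was shown in \cite{GNR15,MN} that, for every positive charge, the energy of the ball can be lowered by arbitrarily small perturbations. Muratov and Novaga \cite{MN} pointed out the conflict with the observations and proposed to remove it by accounting for the finite screening length of the liquid. To our knowledge, it has remained open whether their model does give back Rayleigh's value. We prove that it does.

\smallskip

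Let us describe the model. Fix the relative permittivity $\beta\ge1$ and, for $E\subset\R^3$, put $a_E=\beta\chi_E+\chi_{E^c}$. Given $\ell>0$, the Debye--H\"uckel energy of $E$ is
\begin{equation}\label{def:I}
\I_\ell(E)=\min\left\{\int a_E|\nabla\psi|^2+\ell^2\int\rho^2\ :\ -\dv(a_E\nabla\psi)=\rho,\ \ \rho=0\text{ on }E^c,\ \int\rho=1\right\}.
\end{equation}
For $Q>0$ we consider
\[
\F(E)=P(E)+Q^2\I_\ell(E)
\]
among sets of finite perimeter with the volume of the unit ball $B$. In physical terms, $\sqrt\beta\,\ell$ is the ratio of the Debye length to the radius, which is very small in most situations, and $Q^2=q^2/(2\eps_0\sigma R^3)$. Rayleigh's model corresponds to $\ell=0$ and his critical charge is
\[
Q_R=4\sqrt2\,\pi .
\]

For fixed $\ell>0$, minimizers in a bounded container exist by \cite{MN}. De Philippis, Hirsch and Vescovo \cite{DHV} proved their partial regularity. The closest result to ours is due to Mukoseeva and Vescovo \cite{MV}, who showed that they are balls when $Q$ lies below some non-explicit constant depending on the parameters. In a different model, with discrete charges and $\beta=1$, Muratov, Novaga and Zaleski \cite{MNZ} found an existence threshold far below $Q_R$. For a uniformly distributed charge, that is, for Gamow's model, the minimizers were recently classified in \cite{CG}.

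\subsection{Main results}
Our first result says that $Q_R$ is the threshold for local minimality in $L^1$. No assumption is made on the regularity, the topology or the diameter of the competitors.

\begin{theorem}\label{thm:L1}
Let $\beta\ge1$, $Q>0$ and $\eta\in(0,1)$. The following holds for all sufficiently small $\ell$.
\begin{itemize}
\item[(i)] Let $Q<Q_R$ and $r_\ell=48\pi^2\ell^2/Q^2$. Then balls are the only minimizers of $\F$ among the sets with $|E|=|B|$ and $|E\setminus B|\le|B_{(1-\eta)r_\ell}|$. They are not minimizers if $1-\eta$ is replaced by $1+\eta$.
\item[(ii)] Let $Q>Q_R$. Then there are sets with volume $|B|$ and energy less than $\F(B)$ which converge smoothly to $B$.
\end{itemize}
\end{theorem}

The neighborhood in (i) is small because the $L^1$ distance allows one to send a droplet to infinity. For $h\in(0,\infty]$, consider instead the Hausdorff neighborhood
\[
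\A_h=\{E\ :\ |E|=|B|,\ B_{1-h}\subset E\subset B_{1+h}\},
\]
where $B_r=\emptyset$ for $r\le0$, and set
\begin{equation}\label{def:Qc}
Q_c(\ell,h)^2=\inf\left\{\frac{P(E)-P(B)}{\I_\ell(B)-\I_\ell(E)}\ :\ E\in\A_h,\ \I_\ell(E)<\I_\ell(B)\right\}.
\end{equation}
Thus $B$ minimizes $\F$ in $\A_h$ if and only if $Q\le Q_c(\ell,h)$, and for $Q<Q_c(\ell,h)$ all minimizers in $\A_h$ are balls. We determine $Q_c$ in terms of the constant
\begin{equation}\label{def:kappa}
\kappa=\kappa(\beta)=\sup_{0<|A|<\infty}\frac1{P(A)\,\I_1(A)}\in(0,\infty),
\end{equation}
whose numerical value we do not compute.

\begin{theorem}\label{thm:H}
For every $\beta\ge1$, as $\ell\to0$ and uniformly in $h\in(0,\infty]$,
\[
Q_c(\ell,h)=(1+o(1))\min\left\{Q_R,\ 4\pi\Big(1+\frac1{2h}\Big)\sqrt{\frac\ell\kappa}\right\}.
\]
\end{theorem}

In particular, Rayleigh's value is correct for perturbations of amplitude up to $\sqrt{\ell/8\kappa}$, which is much larger than the screening length. At larger amplitudes it is more convenient to emit a droplet of size $\ell$. Our last result describes the unconstrained problem for all charges.

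\begin{theorem}\label{thm:global}
For every $\beta\ge1$ there is $\ell_0>0$ such that, for $\ell\le\ell_0$, the problem
\begin{equation}\label{prob}
\min_{|E|=|B|}\F(E)
\end{equation}
is solved by balls, and only by them, if $Q\le Q_c(\ell,\infty)=(4\pi+o(1))\sqrt{\ell/\kappa}$. It has no solution if $Q>Q_c(\ell,\infty)$.
\end{theorem}

The main idea comes from the work of Goldman, Novaga and Ruffini \cite{GNR} on the Riesz $1$-capacity, which scales like the perimeter. They first bound the capacitary term by a quantity of the order of the perimeter. They then make a second comparison, which gains from the decay of the potential near a flat boundary, and they conclude by an expansion around the ball. The Coulomb capacity lies outside the range of their main theorem. We observe that screening brings it back to the borderline case, since $1/\I_\ell(A)\le\kappa P(A)/\ell$. The constant is now large, but at distance $h$ from the drop the potential has changed only by $O(h)$, and a second comparison replaces $1/\ell$ by $h^2/\ell$. This explains the scale $\sqrt\ell$.

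To obtain sharp constants we apply this scheme to arbitrary sets rather than to minimizers. We split a competitor into a nearly spherical set, a part which is firmly attached to it, and a remainder which can be cut off at almost no cost. The first produces Rayleigh's constant, the second is negligible, and the third produces $\kappa$. One difficulty is that for $\beta>1$ the usual proof of the subadditivity of the capacity breaks down. For Theorem \ref{thm:global}, two almost minimality properties show that a minimizer avoids a shell around a unit ball, and Earnshaw's principle excludes any liquid beyond this shell.

\medskip

Section \ref{sec:not} contains the notation and two dual formulations of \eqref{def:I}. The two comparisons are proved in Section \ref{sec:comp}. Theorems \ref{thm:L1} and \ref{thm:H} are proved in Section \ref{sec:rig}, and Theorem \ref{thm:global} in Section \ref{sec:non}.

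\section{Notation}\label{sec:not}
We write $X\les Y$ if $X\le CY$. Unless otherwise stated, constants depend only on $\beta$. We refer to \cite{Maggi} for sets of finite perimeter. If $|E|=|B|$ we put $\delta(E)=P(E)-4\pi$. We let $\dot H^1=\{\xi\in L^6(\R^3):\nabla\xi\in L^2\}$ with norm $\|\nabla\xi\|_{L^2}$, and we denote the dual norm and scalar product by $\|\cdot\|_{-1}$ and $\langle\cdot,\cdot\rangle_{-1}$. In \eqref{def:I} it is understood that $\psi\in\dot H^1$.

\subsection{The screened capacity}
For $|E|<\infty$ we define
\[
J_E(w)=\int a_E|\nabla w|^2+\frac1{\ell^2}\int_Ew^2,\qquad \Cp(E)=\Cp_\ell(E)=\min_{1-w\in\dot H^1}J_E(w),
\]
and write $J_E(\cdot,\cdot)$ for the associated bilinear form. The minimizer $w_E$ takes values in $[0,1]$ and satisfies $J_E(w_E,\xi)=0$ for all $\xi\in\dot H^1$, that is,
\begin{equation}\label{EL}
\dv(a_E\nabla w_E)=\rho_E,\qquad\text{where }\rho_E=\ell^{-2}\chi_Ew_E.
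\end{equation}
Testing with $1-w_E$, and with $\zeta^2w_E$ for a cut-off function $\zeta$, gives
\begin{equation}\label{cacc}
\Cp(E)=\int\rho_E\le\frac{|E|}{\ell^2},\qquad \int_{B_r(x)}|\nabla w_E|^2+\frac1{\ell^2}\int_{E\cap B_r(x)}w_E^2\les r.
\end{equation}
The capacity is increasing in $E$ and $\Cp(B_r)\le4\pi r$. By scaling,
\begin{equation}\label{scal}
\Cp_\ell(\ell E)=\ell\Cp_1(E),\qquad \min(t,t^3)\Cp(E)\le\Cp(tE)\le\max(t,t^3)\Cp(E).
\end{equation}
If $|E|=|B|$ and $\ell\le1$, then $|E|\le2\int_Ew_E^2+2\int_E(1-w_E)^2$ and Sobolev's inequality give $\Cp(E)\ges1$.

For the ball, let $\lambda=\sqrt\beta\,\ell\le1/2$. Then $w_B=1-\gamma/r$ for $r=|x|\ge1$, and $w_B$ is a multiple of $\sinh(r/\lambda)/r$ for $r\le1$. Matching the fluxes gives $\gamma=\beta(1-\gamma)(\lambda^{-1}\coth\lambda^{-1}-1)$. Hence
\begin{equation}\label{ball}
0\le1-\gamma\le2\ell,\qquad \Cp(B)=4\pi\gamma,\qquad|\nabla w_B|\le1,\qquad \int_B\beta|\nabla w_B|^2+\frac{w_B^2}{\ell^2}=4\pi\gamma(1-\gamma)\les\ell.
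\end{equation}

\subsection{Charges and polarizations}
Lower bounds on the capacity come from a variational principle of Hashin--Shtrikman type \cite{HS}. To a pair $X=(\rho,g)\in L^2(E)\times L^2(E;\R^3)$, extended by zero, we associate
\[
f_X=\rho-(\beta-1)\dv g,\qquad \W(X)=\|f_X\|_{-1}^2+(\beta-1)\int|g|^2+\ell^2\int\rho^2 .
\]
We put $g_E=\chi_E\nabla w_E$ and $X_E=(\rho_E,g_E)$.

\begin{lemma}
We have $\I_\ell(E)=1/\Cp(E)$ and $\W(X_E)=\Cp(E)$. Moreover, for every $X$ as above,
\begin{equation}\label{dual}
2\int\rho-\W(X)=\Cp(E)-\W(X-X_E)\le\Cp(E).
\end{equation}
\end{lemma}
\begin{proof}
If $(\psi,\rho)$ is admissible in \eqref{def:I}, then $1=-\int a_E\nabla\psi\cdot\nabla w_E+\int\rho w_E$. By Cauchy--Schwarz its energy is at least $1/\Cp(E)$, with equality for $(\psi,\rho)=(1-w_E,\rho_E)/\Cp(E)$. Next, \eqref{EL} reads $-\Delta(1-w_E)=f_{X_E}$. So the bilinear form of $\W$ satisfies
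\[
\W(X_E,X)=\int\rho(1-w_E)-(\beta-1)\int g\cdot\nabla w_E+(\beta-1)\int g\cdot\nabla w_E+\int\rho w_E=\int\rho,
\]
which gives the other two claims.
\end{proof}

We use two consequences of \eqref{dual}. First, for $D\subset E$, testing with $\chi_{E\setminus D}X_E$ gives
\begin{equation}\label{remove}
\Cp(E)-\Cp(E\setminus D)\le\W(\chi_DX_E).
\end{equation}
Second, for finitely many sets $G_i$ with $\sum_i|G_i|=|B|$,
\begin{equation}\label{far}
\inf_{|E|=|B|}\F(E)\le\sum_iP(G_i)+\frac{Q^2}{\sum_i\Cp(G_i)}.
\end{equation}
To see this, translate the $G_i$ far from each other and test \eqref{dual} with the sum of the translated pairs $X_{G_i}$. The cross terms tend to zero, and the volume is adjusted by a dilation whose ratio tends to one.

\section{Comparison between capacity and perimeter}\label{sec:comp}
\subsection{First comparison}
Let $\varphi_s=\chi_{B_s}/|B_s|$. The function $u=\chi_A*\varphi_s$ satisfies
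\begin{equation}\label{moll}
|\nabla u|\les1/s,\qquad\int|\nabla u|\le P(A),\qquad\int|u-\chi_A|\le sP(A).
\end{equation}
Testing with $1-u$ for $s=1$ we get $\Cp_1(A)\les P(A)$. Thus $\kappa$ is finite and, by \eqref{scal},
\begin{equation}\label{first}
\Cp(A)\le\frac\kappa\ell P(A).
\end{equation}
We need to achieve this bound with a test function of small support.

\begin{lemma}\label{lem:first}
For every $\eta>0$ there is $C_\eta$ such that, for every $\ell>0$ and every set $A$ of finite volume and perimeter, there is $z\in H^1(\R^3;[0,1])$ with
\[
J_A(1-z)\le(1+\eta)\frac\kappa\ell P(A)\qquad\text{and}\qquad|\{z>0\}|\le C_\eta|A|.
\]
\end{lemma}
\begin{proof}
By scaling we take $\ell=1$. Fix a small $\tau>0$ and let $\sigma=\tau^7$, $R=\tau^{-15}$, $s=\tau^2R$.

\smallskip\noindent{\bf Step 1:} The thick part. Let $u=\chi_A*\varphi_{10R}$ and $z_0=\min\{1,(2u/\sigma-1)_+\}$. Then $z_0=1$ on $\{u\ge\sigma\}$, $|\{z_0>0\}|\le2|A|/\sigma$, and \eqref{moll} gives $\int|\nabla z_0|^2\les P(A)/(\sigma^2R)=\tau P(A)$. Let $A'=A\cap\{u<\sigma\}$. If a set $S$ of diameter less than $10R$ meets $A'$, then $|A\cap S|\les\sigma R^3$. In particular,
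\begin{equation}\label{thin}
\chi_{A'}*\varphi_s\les\sigma(R/s)^3=\tau.
\end{equation}

\smallskip\noindent{\bf Step 2:} Cutting the thin part. For a cube $K$, let $tK$ be the concentric cube dilated by $t$. By averaging over translations, we choose a grid of cubes of side $R$ with
\[
\sum_KP(A,(1+2\tau)K)\le(1+2\tau)^3P(A).
\]
From now on we only consider the cubes which meet $A'$. For these, the relative isoperimetric inequality gives $|A\cap2K|\les\sigma^{1/3}R\,P(A,2K)$. By the coarea formula there is $t\in(\tau,2\tau)$ such that $A_K=A\cap(1+t)K$ satisfies $P(A_K)\le P(A,(1+2\tau)K)+C\tau P(A,2K)$. Therefore, by \eqref{first},
\begin{equation}\label{sumK}
\sum_K\Cp(A_K)\le(1+C\tau)\kappa P(A).
\end{equation}

\smallskip\noindent{\bf Step 3:} A test function for each cube. The function $v=1-w_{A_K}$ is adapted to the coefficient $a_{A_K}$, and we have to pass to $a_{A'}$. Let $\zeta$ be a cut-off function equal to $1$ on $K$ and supported in $(1+\tau)K$, with $|\nabla\zeta|\les1/(\tau R)$. Put $\tilde v=\zeta v+(1-\zeta)(v*\varphi_s)$, so that
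\[
\nabla\tilde v=\big[\zeta\nabla v+(1-\zeta)(\nabla v*\varphi_s)\big]+(v-v*\varphi_s)\nabla\zeta .
\]
The last term has $L^2$ norm at most $C\tau\|\nabla v\|_{L^2}$. By Jensen's inequality, \eqref{thin} and $|\zeta*\varphi_s-\zeta|\les\tau$, the term in brackets satisfies
\[
\int a_{A'}\big|[\cdots]\big|^2\le\int|\nabla v|^2\big(\zeta a_{A_K}+(1-\zeta)*\varphi_s+\beta\,\chi_{A'}*\varphi_s\big)\le(1+C\tau)\int a_{A_K}|\nabla v|^2 .
\]
Hence $z_K=(\tilde v-\tau)_+/(1-\tau)$ satisfies
\begin{equation}\label{zK}
\int a_{A'}|\nabla z_K|^2+\int_{A'\cap K}(1-z_K)^2\le(1+C\tau)\Cp(A_K).
\end{equation}
By Sobolev's inequality, \eqref{cacc} and $|A_K|\les R^3$, we also have $|\{z_K>0\}|\les\tau^{-6}\Cp(A_K)^3\le C_\tau|A_K|$.

\smallskip\noindent{\bf Step 4:} Conclusion. Let $z$ be the supremum of $z_0$ and all the $z_K$. Then $|\{z>0\}|\le C_\tau|A|$. Since $z=1$ on $A\setminus A'$, we have $J_A(1-z)=J_{A'}(1-z)$. By Step 1, \eqref{zK} and \eqref{sumK}, this is at most $(1+C\tau)\kappa P(A)$.
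\end{proof}

\subsection{Second comparison}
We now weight the previous estimate by the potential, in the spirit of the second almost minimality property of \cite{GNR}. The removal of a maximal loosely attached subset is borrowed from \cite{FiMP}.

\begin{proposition}\label{prop:second}
For every $\eta\in(0,1)$ there is $C_\eta$ with the following property. Let $E$ have finite volume and perimeter and let $F$ be compact and nonempty. Let $w:\R^3\to[0,1]$ be $2$-Lipschitz with $1-w\in\dot H^1$. Assume that $w\le2\ell$ on $F$ and $w\le\theta$ on $E$, where $\theta\ge4\sqrt\beta\,\ell$. Then there is $A\subset E\setminus F$ such that
\begin{equation}\label{cheap}
P(E\setminus A)+(1-\eta)P(A)\le P(E)
\end{equation}
and
\begin{equation}\label{second}
\Cp(E)\le J_F(w)+C_\eta|E\setminus F|+\min\left\{(1+\eta)^2\frac{\kappa\theta^2}\ell P(A),\ \frac1{\ell^2}\int_Aw^2\right\}.
\end{equation}
\end{proposition}
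\begin{proof}
{\bf Step 1:} Choice of $A$. The subsets of $E\setminus F$ satisfying \eqref{cheap} form a nonempty class which is compact in $L^1$. Let $A$ be an element of maximal volume and let $G=E\setminus A$. Every $D\subset G\setminus F$ with $|D|>0$ satisfies
\[
P(G\setminus D)+(1-\eta)P(D)>P(G),
\]
since otherwise $A\cup D$ would satisfy \eqref{cheap}. Let $d=\operatorname{dist}(\cdot,F)$, let $x\notin F$ be a point of density one of $G$ and put $m(r)=|G\cap B_r(x)|$. For a.e.\ $r<d(x)$, the choice $D=G\cap B_r(x)$ gives $2m'(r)\ge\eta P(D)\ges\eta\, m(r)^{2/3}$. Hence
\begin{equation}\label{attached}
|(E\setminus F)\cap B_{d(x)}(x)|\ges\eta^3d(x)^3.
\end{equation}

\smallskip\noindent{\bf Step 2:} The attached part. Let $T$ be the set of points of density one of $G$ with $d\ge\ell$, and let $w_1=\min\{w,4\operatorname{dist}(\cdot,T)\}$. Since $w\le2\ell+2d$, we have $w_1\le4\ell$ a.e.\ on $G\cup F$. If $w_1(y)<w(y)$, there is $x\in T$ with
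\[
4|y-x|<w(y)\le4d(x)+2|y-x|,
\]
so that $y\in B_{2d(x)}(x)$. By \eqref{attached} and Vitali's covering lemma, $|\{w_1<w\}|\le C_\eta|E\setminus F|$. The integrand of $J_{G\cup F}(w_1)$ is bounded by $16\beta+16$, and it coincides with that of $J_F(w)$ outside $(E\setminus F)\cup\{w_1<w\}$. Thus
\begin{equation}\label{w1}
J_G(w_1)\le J_{G\cup F}(w_1)\le J_F(w)+C_\eta|E\setminus F|.
\end{equation}
Since $J_E(w_1)\le J_G(w_1)+16\beta|A|+\ell^{-2}\int_Aw^2$, the second bound in \eqref{second} follows.

\smallskip\noindent{\bf Step 3:} The remainder. Let $z$ be given by Lemma \ref{lem:first} and set $w_2=w_1-\min(w_1,\theta)z$. Then $0\le w_2\le w_1$, $w_2\le\theta(1-z)$ on $A$, and
\[
|\nabla w_2|\le4+\min(w_1,\theta)|\nabla z|.
\]
Moreover $a_E\min(w_1,\theta)^2\le\theta^2a_A$. Indeed $a_E=a_A$ outside $G$, while $\beta w_1^2\le16\beta\ell^2\le\theta^2$ on $G$. The integrands of $J_E(w_2)$ and $J_G(w_1)$ coincide outside $A\cup\{z>0\}$, so Young's inequality gives
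\[
J_E(w_2)\le J_G(w_1)+(1+\eta)\theta^2J_A(1-z)+C_\eta|A\cup\{z>0\}|.
\]
We conclude by \eqref{w1}, Lemma \ref{lem:first} and $|A|\le|E\setminus F|$.
\end{proof}

\section{Rigidity of the ball below the Rayleigh charge}\label{sec:rig}
From now on $\ell$ is small.

\subsection{Nearly spherical sets}
We call $F$ nearly spherical if $|F|=|B|$, its barycenter is the origin and $F=\{r\omega:\omega\in\partial B,\ 0\le r\le1+\phi(\omega)\}$, with $\eps=\|\phi\|_{C^1(\partial B)}$ small. Following \cite{Fug}, the two constraints and the area formula give
\begin{gather}
\int_{\partial B}\phi=-(1+O(\eps))\int_{\partial B}\phi^2,\qquad \Big|\int_{\partial B}\phi\,\omega\Big|\les\int_{\partial B}\phi^2,\label{constr}\\
\delta(F)=\frac12\int_{\partial B}(|\nabla\phi|^2-2\phi^2)+O(\eps)\|\phi\|_{H^1}^2.\label{per}
\end{gather}
The first eigenvalues of the sphere are $0$, $2$ and $6$. Hence
\begin{equation}\label{gap}
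\int_{\partial B}|\nabla\phi|^2\ge(6-C\eps)\int_{\partial B}\phi^2\qquad\text{and}\qquad\|\phi\|_{H^1}^2\les\delta(F).
\end{equation}
As in \cite[Section 4]{GNR}, we transport the problem to the ball. Let
\[
\Phi(r\omega)=R(r,\omega)\,\omega,\qquad R(r,\omega)=r+\phi(\omega)\min(r,1/r).
\]
Then $\Phi(\overline B)=F$ and $|D\Phi-\mathrm{Id}|\les\eps$.

\begin{lemma}\label{lem:fug}
The function $w=w_B\circ\Phi^{-1}$ is $(1+C\eps)$-Lipschitz and satisfies, with $d=\operatorname{dist}(\cdot,F)$,
\begin{equation}\label{wfug}
w\le2\ell+(1+C\eps)\frac d{1+d},\qquad J_F(w)\le\Cp(B)+\Big(\frac12+C(\eps+\ell)\Big)\delta(F).
\end{equation}
\end{lemma}
\begin{proof}
The pointwise bounds follow from \eqref{ball} and $|\Phi^{-1}|\le1+(1+C\eps)d$. Changing variables,
\[
J_F(w)=\int_{\partial B}\int_0^\infty\Big(a_B\,(w_B')^2\,\frac{R^2+|\nabla_\omega R|^2}{\partial_rR}+\frac{\chi_B}{\ell^2}\,w_B^2R^2\partial_rR\Big)\,dr\,d\omega .
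\]
For $r<1$ we have $R=(1+\phi)r$. By \eqref{ball} and \eqref{constr}, this part of the integral differs from its value for $\phi=0$ by $O(\ell)\|\phi\|_{H^1}^2$. For $r>1$ we use $(1+s)^2/(1-s)=1+3s+4s^2+O(s^3)$ with $s=\phi/r^2$. Up to an error $O(\eps)\|\phi\|_{H^1}^2$, this part equals
\[
\gamma^2\int_{\partial B}\int_1^\infty\Big(\frac1{r^2}+\frac{3\phi}{r^4}+\frac{4\phi^2+|\nabla\phi|^2}{r^6}\Big)dr\,d\omega=\gamma^2\int_{\partial B}\Big(1+\phi+\frac45\phi^2+\frac15|\nabla\phi|^2\Big).
\]
Together with \eqref{constr} and \eqref{per}, this gives
\begin{equation}\label{expand}
J_F(w)=\Cp(B)+\frac12\delta(F)-\frac1{20}\int_{\partial B}(|\nabla\phi|^2-6\phi^2)+O(\eps+\ell)\|\phi\|_{H^1}^2 ,
\end{equation}
and we conclude by \eqref{gap}.
\end{proof}

The constant $1/2$ is optimal.

\begin{lemma}\label{lem:Y2}
Let $Y$ be a fixed spherical harmonic of degree two, and let $F_t$ be the nearly spherical set given by $\phi=tY+c_t$, where the constant $c_t=O(t^2)$ is fixed by the volume. For small $t>0$,
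\[
\Cp(F_t)-\Cp(B)\ge\Big(\frac12-C(\ell+t)\Big)\delta(F_t).
\]
\end{lemma}
\begin{proof}
Write $F=F_t$ and $\xi=w-w_F$. By \eqref{EL}, $J_F(w)-\Cp(F)=J_F(\xi)=J_F(w,\xi)$. In view of \eqref{expand} and \eqref{gap}, it suffices to show that $J_F(\xi)\les t^2(\ell+t^2)$.

Let $\psi=\xi\circ\Phi$. Then $J_B(\psi)\les J_F(\xi)$ and $J_B(w_B,\psi)=0$. We compute $J_F(w,\xi)-J_B(w_B,\psi)$ by changing variables. By \eqref{ball}, the region $r<1$ contributes $O(t\sqrt\ell)J_B(\psi)^{1/2}$. Up to an error $O(t^2)J_B(\psi)^{1/2}$, the region $r>1$ contributes
\[
\gamma t\int_{\partial B}\int_1^\infty\Big(\frac{3Y\partial_r\psi}{r^2}-\frac{\nabla Y\cdot\nabla_\omega\psi}{r^3}\Big)dr\,d\omega=3\gamma t\int_{\partial B}Y\int_1^\infty\partial_r\Big(\frac\psi{r^2}\Big)dr\,d\omega=-3\gamma t\int_{\partial B}Y\psi ,
\]
because $-\Delta_\omega Y=6Y$. Finally $\int_{\partial B}\psi^2=\int_B\dv(x\psi^2)\les\ell J_B(\psi)$. Thus $J_F(\xi)\les(t\sqrt\ell+t^2)J_F(\xi)^{1/2}$.
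\end{proof}

\subsection{Arbitrary sets}
We associate a regular set to $E$ by a penalization, as in \cite{CL,AFM}.

\begin{lemma}\label{lem:F}
Let $\Lambda\ge7$ and $|E|=|B|$. There is a minimizer $F$ of $P(F)+\Lambda|E\Delta F|$ among all sets, and it has the following properties.
\begin{itemize}
\item[(a)] $|E\Delta F|\le2\min\{\delta(E)/\Lambda,\ |E\Delta B|\}$.
\item[(b)] $P(F)\le P(E\setminus A)$ for every $A\subset E\setminus F$.
\item[(c)] $F$ contains every ball $B_r\subset E$ with $r\ge1/2$.
\item[(d)] Let $\eps>0$. If $\delta(E)$ is small in terms of $\Lambda$ and $\eps$, then $F=x_0+tF_0$, where $|t-1|\les|E\Delta F|$ and $F_0$ is nearly spherical with $\|\phi\|_{C^1}\le\eps$.
\end{itemize}
\end{lemma}
\begin{proof}
Existence follows from compactness and semicontinuity in $L^1_{\rm loc}$. By the isoperimetric inequality $P(F)\ge4\pi-3|E\Delta F|$, so comparison with $E$ and with $B$ gives (a). Comparison with $E\setminus A$ gives (b), since $|A|\le|E\Delta F|$. For (c), the inequality $P(F\cap B_r)\ge\frac3r|F\cap B_r|$ yields
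\[
P(F\cup B_r)\le P(F)+P(B_r)-P(F\cap B_r)\le P(F)+6|B_r\setminus F|,
\]
while adding $B_r$ to $F$ lowers the penalization by $\Lambda|B_r\setminus F|$.

For (d), note that $P(F)\le P(G)+\Lambda|F\Delta G|$ for every $G$. By (a) and the quantitative isoperimetric inequality \cite{FMP}, up to translations $F\to B$ in $L^1$ as $\delta(E)\to0$. For such $\Lambda$-minimizers of the perimeter, $L^1$ convergence to $B$ implies that the boundaries are eventually graphs over $\partial B$ converging to it in $C^1$, see \cite[Chapter 26]{Maggi} and \cite{CL}. It remains to normalize volume and barycenter.
\end{proof}

We can now prove our main estimate. Let
\[
\theta_h=\frac{2h}{1+2h},\qquad\theta_\infty=1,\qquad M(\ell,h)=\max\Big\{\frac12,\frac{\kappa\theta_h^2}\ell\Big\}.
\]

\begin{proposition}\label{prop:main}
For every $\eta\in(0,1/2)$ there is $\delta_0>0$ such that the following holds whenever $\ell\le\delta_0$, $|E|=|B|$ and $\delta(E)\le\delta_0$.
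\begin{itemize}
\item[(i)] If $E\in\A_h$, or if $h\ge\eta$ and $E\subset B_{1+h}$, then
\[
\Cp(E)-\Cp(B)\le(1+C\eta)M(\ell,h)\,\delta(E).
\]
\item[(ii)] If $|E\setminus B|\le|B_r|$ with $r\le\delta_0$, then
\[
\Cp(E)-\Cp(B)\le(1+C\eta)\max\Big\{\frac12,\frac r{3\ell^2}\Big\}\,\delta(E).
\]
\end{itemize}
\end{proposition}
\begin{proof}
Let $\Lambda=(7+C_\eta)/\eta$, with $C_\eta$ as in Proposition \ref{prop:second}, and let $F=x_0+tF_0$ be given by Lemma \ref{lem:F}. Here $o(1)$ denotes quantities which vanish with $\delta_0$, for fixed $\eta$. We apply Lemma \ref{lem:fug} to $F_0$, and then dilate and translate. This gives a $2$-Lipschitz function $w$ such that, with $d=\operatorname{dist}(\cdot,F)$,
\begin{equation}\label{wd}
w\le2\ell+(1+o(1))\frac d{1+d},\qquad J_F(w)\le\Cp(B)+\Big(\frac12+o(1)\Big)\delta(F_0)+C|E\Delta F|.
\end{equation}
We use Proposition \ref{prop:second}, with $\theta$ specified below, and call $S$ the minimum in \eqref{second}. By Lemma \ref{lem:F}(a),
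\[
\Cp(E)-\Cp(B)\le\Big(\frac12+o(1)\Big)\delta(F_0)+S+C\eta\,\delta(E).
\]
On the other hand $\delta(F_0)\le P(F)-4\pi+C|E\Delta F|$, so Lemma \ref{lem:F}(b) and \eqref{cheap} give
\[
\delta(F_0)+(1-\eta)P(A)\le(1+C\eta)\,\delta(E).
\]
It is thus enough to show that $S\le(1+C\eta)\kappa\theta_h^2P(A)/\ell$ in case (i), and $S\le(1+C\eta)rP(A)/(3\ell^2)$ in case (ii).

(i) Enlarging $h$ without changing $M$, we may assume that $\kappa\theta_h^2\ge\ell/2$. We claim that $d\le(1+o(1))2h$ on $E$. If $h<\eta$, this follows from $B_{1-h}\subset F$, see Lemma \ref{lem:F}(c). If $h\ge\eta$, then $|B_1(x_0)\setminus B_{1+h}|\le|B_1(x_0)\setminus E|=o(1)$ forces $|x_0|\le h+o(1)$, and the claim follows from $B_{1-o(1)}(x_0)\subset F$. Since $\ell=o(\theta_h)$, \eqref{wd} allows us to take $\theta=(1+\eta)\theta_h$, which gives the bound on $S$.

(ii) We take $\theta=1$. Now $x_0=o(1)$, hence $w=o(1)$ on $B$. Also $|A|\le|E\Delta F|\le4|B_r|$ by Lemma \ref{lem:F}(a). Therefore $\int_Aw^2\le|E\setminus B|+o(1)|A|\le(1+o(1))|B_r|$. As $\int_Aw^2\le|A|$ too, the isoperimetric inequality gives
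\[
\int_Aw^2\le(1+o(1))|B_r|^{1/3}|A|^{2/3}\le(1+o(1))\frac r3P(A).\qedhere
\]
\end{proof}

\subsection{The thresholds}
If $|E|=|B|$ and $\F(E)\le\F(B)$, then
\begin{equation}\label{basic}
\delta(E)\le Q^2\Big(\frac1{\Cp(B)}-\frac1{\Cp(E)}\Big)\le\frac{Q^2}{\Cp(B)^2}\big(\Cp(E)-\Cp(B)\big).
\end{equation}
Recall also that $\Cp(B)=4\pi+O(\ell)$ and $Q_R^2=32\pi^2$.

\begin{proof}[Proof of Theorem \ref{thm:L1}]
Part (ii) follows from Lemma \ref{lem:Y2}. For (i), let $r=(1-\eta)r_\ell$, $|E\setminus B|\le|B_r|$ and $\F(E)\le\F(B)$. Since $\Cp(E)\le J_E(w_B)\le\Cp(B)+Cr^3/\ell^2$, \eqref{basic} shows that $\delta(E)\to0$ as $\ell\to0$. Then \eqref{basic} and Proposition \ref{prop:main}(ii) give
\[
\delta(E)\le(1+o(1))\max\{Q^2/Q_R^2,\ 1-\eta\}\,\delta(E),
\]
so $E$ is a ball.

Now let $r=(1+\eta)r_\ell$ and $E=B_t\cup B_r(y)$, with $t^3=1-r^3$ and $|y|$ large. Testing \eqref{dual} with $(\ell^{-2}\chi_{B_r},0)$ gives $\Cp(B_r)\ge(1-Cr^2/\ell^2)|B_r|/\ell^2$. By \eqref{scal}, $\Cp(B_t)\ge\Cp(B)-4\pi r^3$. Arguing as for \eqref{far},
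\[
\F(E)-\F(B)\le4\pi r^2-(1-o(1))\frac{Q^2}{16\pi^2}\,\frac{4\pi r^3}{3\ell^2}=4\pi r^2(o(1)-\eta)<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
We have to show that $Q_c^2M\to16\pi^2$, where $M=M(\ell,h)$.

\smallskip\noindent{\bf Step 1:} Lower bound. Let $Q^2M\le(1-\eta)16\pi^2$ and let $E\in\A_h$ satisfy $\F(E)\le\F(B)$. We have $\Cp(E)\le4\pi(1+h)$, $Q\les1$ and $Q\theta_h\les\sqrt\ell$. So the first inequality in \eqref{basic} gives $\delta(E)\les Q^2(\theta_h+\ell)\les\sqrt\ell$. By Proposition \ref{prop:main}(i) and \eqref{basic}, $\delta(E)\le(1+o(1))(1-\eta)\delta(E)$ uniformly in $h$. Hence $E$ is a ball if $\ell$ is small.

\smallskip\noindent{\bf Step 2:} Upper bound. Letting $t\to0$ in Lemma \ref{lem:Y2} gives $Q_c^2\le(1+C\ell)Q_R^2$ for every $h$. We may thus assume that $M=\kappa\theta_h^2/\ell$, so that $h\ges\sqrt\ell$. Fix a small $\eta>0$. In this step the $O(\cdot)$ terms may depend on $\eta$. Choose $A_0$ with $\Cp_1(A_0)>(1-\eta)\kappa P(A_0)$. We can take it bounded, since intersecting with a large ball does not increase the perimeter and, by \eqref{remove}, changes the capacity as little as we wish. Let
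\[
h'=(1-\eta)\min(h,1/\eta),\qquad x_0=(1+2h')e_1,\qquad A=x_0+\ell A_0,\qquad\theta=w_B(x_0)\ge(1-2\eta)\theta_h.
\]
For small $\ell$ the sets $A$ and $B$ are disjoint. Since $\Cp(A)=O(\ell)$ and $\int|g_A|\le(|A|\Cp(A))^{1/2}=O(\ell^2)$,
\[
\langle f_{X_A},f_{X_B}\rangle_{-1}=\int\rho_A(1-w_B)-(\beta-1)\int g_A\cdot\nabla w_B=(1-\theta)\Cp(A)+O(\ell^2).
\]
Testing \eqref{dual} with $X_B+\theta X_A$ we obtain
\[
\Cp(B\cup A)\ge\Cp(B)+\theta^2\Cp(A)-O(\theta\ell^2).
\]
Let $E=t(B\cup A)-h'e_1$, where $t=1-O(\ell^3)$ is fixed by the volume. Since $h-h'\ges\eta\sqrt\ell$, we have $E\in\A_h$ for small $\ell$. Moreover $\delta(E)\le\ell^2P(A_0)$ and, as $\theta\ges\sqrt\ell$,
\[
\Cp(E)\ge\Cp(B)+(1-o(1))\,\theta^2\ell\Cp_1(A_0).
\]
By \eqref{def:Qc}, $Q_c^2\le(1+C\eta+o(1))\,16\pi^2\ell/(\kappa\theta_h^2)$.
\end{proof}

\section{Non existence above the critical charge}\label{sec:non}
By \eqref{def:Qc} and Theorem \ref{thm:H}, Theorem \ref{thm:global} follows if we show that, for $\ell\le\ell_0$ and any $Q>0$, every minimizer of \eqref{prob} is a ball. In this section $E$ is such a minimizer and $V=Q/\Cp(E)$, so that $\F(E)=P(E)+QV$. All constants are independent of $Q$.

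\subsection{A priori bounds}
\begin{lemma}\label{lem:apriori}
If $\ell$ is small, then $\delta(E)\les\sqrt\ell$ and $V^2\les\ell$.
\end{lemma}
\begin{proof}
We adapt the cutting argument of \cite{FKN} to a dielectric. A plane $H=\{x\cdot\nu=t\}$ splits $E$ into $E^\pm$ and $X_E=(\rho,g)$ into $X^\pm$. With $I_H=\langle f_{X^+},f_{X^-}\rangle_{-1}$ we have $\W(X^+)+\W(X^-)=\Cp(E)-2I_H$. Testing \eqref{dual} with $sX^\pm$ and optimizing in $s$,
\[
\frac1{\Cp(E^+)+\Cp(E^-)}\le\frac{\Cp(E)-2I_H}{\Cp(E)^2}.
\]
So \eqref{far} gives $V^2I_H\le\H^2(E\cap H)$ for a.e.\ $t$. Let
\[
k(x,y)=\big(\rho(x)+(\beta-1)g(x)\cdot\nabla_x\big)\big(\rho(y)+(\beta-1)g(y)\cdot\nabla_y\big)\frac1{4\pi|x-y|}.
\]
We have $\int|g|^2\le\Cp(E)$ and, by \eqref{EL}, $\|\rho\|_{-1}^2\les\Cp(E)$. Also $\int_E|x-y|^{-j}dy\les1$ for $j=1,2$. By Schur's test and Cauchy--Schwarz for the Coulomb energy,
\[
\iint\Big||x-y|\,k(x,y)-\frac{\rho(x)\rho(y)}{4\pi}\Big|\les\iint\frac{\rho(x)|g(y)|}{|x-y|}+\iint\frac{|g(x)||g(y)|}{|x-y|^2}\les\Cp(E).
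\]
In particular, for a.e.\ $t$ the kernel $k$ is integrable on $E^+\times E^-$, and its integral is $I_H$. This last fact is seen by removing a thin slab around $H$ and passing to the limit. Integrating in $t$ and averaging in $\nu$, we find $\frac14V^2\iint|x-y|\,k\le|B|$. Since $\int\rho=\Cp(E)$, this gives
\begin{equation}\label{cut}
Q^2\les1+QV.
\end{equation}

Next we use \eqref{far} with $n\le\ell^{-3}$ balls of radius $\ell$ and one ball carrying the remaining volume. Since $\Cp(B_\ell)=c\ell$ with $c=\Cp_1(B)$,
\[
\delta(E)+QV\les n\ell^2+\frac{Q^2}{n\ell}.
\]
The choice $n\sim\ell^{-2}$ and \eqref{cut} give $Q^2\les1+\ell Q^2$, hence $Q\les1$. The choice $n\sim\ell^{-3/2}$ then gives $\delta(E)\les\sqrt\ell$.

Finally we use \eqref{far} with $tE$ and $tB_\ell$, where $t^3=1/(1+\ell^3)$. By \eqref{first}, $\Cp(E)\les1/\ell$. So by \eqref{scal} the sum of the two capacities is at least $\Cp(E)+c\ell/2$, and
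\[
\frac{Q^2}{\Cp(E)}-\frac{Q^2}{\Cp(E)+c\ell/2}\le4\pi\ell^2.
\]
As $\Cp(E)\ges1$, we get $V^2\les\ell$.
\end{proof}

\subsection{Almost minimality and density estimates}
Let $\operatorname{spt}E$ be the support of the measure $\chi_Edx$. For $x\in\operatorname{spt}E$ and $r\le1/2$ we put
\[
G_r=E\setminus B_r(x),\qquad m(r)=|E\cap B_r(x)|,\qquad L(r)=\Cp(E)-\Cp(G_r).
\]
Let $\zeta$ be a cut-off function between $B_r(x)$ and $B_{2r}(x)$, and let $w=w_{G_r}$. Testing \eqref{EL} with $\zeta w$ and $\zeta^2w$,
\[
J_E((1-\zeta)w)=J_{G_r}(w-\zeta w)=\Cp(G_r)+\int a_{G_r}w^2|\nabla\zeta|^2 .
\]
Hence
\begin{equation}\label{L}
L(r)\les r\sup_{B_{2r}(x)}w_{G_r}^2\le r.
\end{equation}
In particular $\Cp(G_r)\ge\Cp(E)/2$ for $r\le r_0$, with $r_0=r_0(\beta)$. We compare $E$ with the dilation of $G_r$ of volume $|B|$. Using \eqref{scal} and Lemma \ref{lem:apriori}, we get $P(E)\le P(G_r)+Cm(r)+C\ell L(r)$. By the isoperimetric inequality,
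\begin{equation}\label{ode}
m(r)^{2/3}\les m'(r)+m(r)+\ell L(r)\qquad\text{for a.e. }r\le r_0.
\end{equation}
We first use this at scale $\ell$. Density estimates for fixed $\ell$ are proved in \cite{DHV}, but we need uniformity.

\begin{lemma}\label{lem:dens}
There is $c_0>0$ such that $m(\ell)\ge c_0\ell^3$ for small $\ell$ and every $x\in\operatorname{spt}E$.
\end{lemma}
\begin{proof}
We translate $x$ to the origin and take $\ell$ as unit of length. Let $w=w_E$ and $e(r)=\int_{E\cap B_r}|\nabla w|^2$, so that $e(1)\les1$ by \eqref{cacc}. By \eqref{remove} and Sobolev's inequality, the loss of capacity is at most $C(m+e)$, and \eqref{ode} becomes
\begin{equation}\label{ode1}
m^{2/3}\les m'+m+e\qquad\text{a.e. in }(0,1).
\end{equation}
Let $1/2\le r<R\le1$. We claim that
\begin{equation}\label{e}
e(r)\les(R-r)^{-3}\big(m(R)+m(R)^{2/3}e(R)\big).
\end{equation}
Write $w=u+\psi$, where $\psi\in\dot H^1$ solves $-\Delta\psi=(\beta-1)\dv(\chi_{E\cap B_R}\nabla w)$. By the Hardy--Littlewood--Sobolev and H\"older inequalities,
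\[
\int\psi^2\les\|\nabla w\|_{L^{6/5}(E\cap B_R)}^2\le m(R)^{2/3}e(R).
\]
In $B_R$ we have $\Delta u=\chi_Ew\in[0,1]$ and $\int_{B_R}|\nabla u|^2\les1$. Thus $|\nabla u|^2\les(R-r)^{-3}$ in $B_{(r+R)/2}$. Moreover $-\dv(a_E\nabla\psi)=(\beta-1)\dv(\chi_E\nabla u)$ in $B_R$, so Caccioppoli's inequality gives
\[
\int_{B_r}|\nabla\psi|^2\les(R-r)^{-2}\int\psi^2+(R-r)^{-3}m(R).
\]
This proves \eqref{e}.

Let $Z=m^{2/3}+e\les1$. Integrating \eqref{ode1} over $(r,\frac{r+R}2)$ and using \eqref{e} between $\frac{r+R}2$ and $R$, we get
\[
Z(r)\les(R-r)^{-3}Z(R)^{3/2}.
\]
By De Giorgi's iteration on the radii $\frac12+2^{-j-2}$, $Z(1/2)=0$ if $Z(3/4)$ is smaller than some constant. But $Z(1/2)>0$ because $x\in\operatorname{spt}E$, and $Z(3/4)\les m(1)^{2/3}$ by \eqref{e}. Hence $m(1)\ges1$.
\end{proof}

Close to the drop the potential in \eqref{L} is small, and this carries the density estimate up to scales of order one.

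\begin{lemma}\label{lem:shell}
For every sufficiently small $h>0$ there is $\eps_h>0$ such that, if $\ell\le\eps_h$ and $E$ is a minimizer with $|E\Delta B|\le\eps_h$, then $\operatorname{spt}E$ does not meet $\{1+h\le|x|\le1+3h\}$.
\end{lemma}
\begin{proof}
We first show that, if $\eps_h$ is small, every set $G$ with $|G\Delta B|\le\eps_h$ satisfies
\begin{equation}\label{small}
w_G\les h\qquad\text{in }B_{1+5h}.
\end{equation}
Let $\ell_j\to0$ and $G_j\to B$ in $L^1$. By \eqref{cacc}, a subsequence of $w_{G_j}$ converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to a function $0\le w\le1$ which vanishes on $B$. Since $\dv(a_{G_j}\nabla w_{G_j})\ge0$, the limit is subharmonic outside $\overline B$. By the maximum principle in large annuli, $w\le(1-1/|x|)_+\le7h$ in $B_{1+7h}$. Now \eqref{small} follows from the bound $\sup_{B_h(y)}v^2\les h^{-3}\int_{B_{2h}(y)}v^2$ for nonnegative subsolutions \cite[Theorem 8.17]{GT}, applied to $v=w_{G_j}$.

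Suppose that $x\in\operatorname{spt}E$ and $1+h\le|x|\le1+3h$. For $\ell\le r\le h$ we have $|G_r\Delta B|\le\eps_h$, so $L(r)\les h^2r$ by \eqref{L} and \eqref{small}. Since $m(r)\les hr^2$, \eqref{ode} gives
\[
m'(r)\ge c_1m(r)^{2/3}-Chr^2\qquad\text{for a.e. }r\in(\ell,h).
\]
Fix $c\in(0,c_0)$ with $c_1c^{2/3}\ge4c$, and assume that $Ch\le c$. The function $m(r)-cr^3$ is positive at $r=\ell$ by Lemma \ref{lem:dens}, and it is nondecreasing as long as it is positive. Hence $|E\setminus B|\ge m(h)\ge ch^3$, which is false if $\eps_h<ch^3$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:global}]
Fix a small $h>0$ and then take $\ell$ small. By Lemma \ref{lem:apriori} and \cite{FMP}, after a translation $|E\Delta B|\le\eps_h$. By Lemma \ref{lem:shell}, $E=E_1\cup E_2$ with $E_1\subset B_{1+h}$ and $E_2\cap B_{1+3h}=\emptyset$.

Suppose that $|E_2|>0$. Let $x$ be a point of $\operatorname{spt}E_2$ closest to the origin, and split $X_E=X_1+X_2$ accordingly. For $|y|<|x|-1-h$, the set $E^y=(E_1+y)\cup E_2$ has the same volume and perimeter as $E$. Let
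\[
I(y)=\langle f_{X_1}(\cdot-y),f_{X_2}\rangle_{-1}.
\]
This function is harmonic, because the Newtonian potential of $f_{X_2}$ is harmonic in $B_{|x|}$. By minimality and \eqref{dual},
\[
\Cp(E)\ge\Cp(E^y)\ge\Cp(E)+2I(0)-2I(y).
\]
So $I$ has a minimum at the origin and, as in Earnshaw's theorem, it is constant. Every $E^y$ is therefore a minimizer, and $|E^y\Delta B_1(y)|=|E\Delta B|\le\eps_h$. Choosing $y$ on the segment $[0,x]$ with $|x-y|=1+2h$, we contradict Lemma \ref{lem:shell}.

Thus $E\subset B_{1+h}$, and in particular $\Cp(E)\les\Cp(B)$. By the first inequality in \eqref{basic}, Lemma \ref{lem:apriori} and Proposition \ref{prop:main}(i) with $\eta=h$,
\[
\delta(E)\le V^2\,\frac{\Cp(E)}{\Cp(B)}\big(\Cp(E)-\Cp(B)\big)\les\ell M(\ell,h)\,\delta(E)\les(\ell+h^2)\,\delta(E).
\]
If $h$ and $\ell$ are small enough, then $\delta(E)=0$ and $E$ is a ball.
\end{proof}

\begin{thebibliography}{99}
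\bibitem{AFM} E. Acerbi, N. Fusco and M. Morini, Minimality via second variation for a nonlocal isoperimetric problem, \emph{Comm. Math. Phys.} 322 (2013).
\bibitem{CG} O. Chodosh and M. Gianocca, No compromise in the liquid drop model, arXiv:2608.11517 (2026).
\bibitem{CL} M. Cicalese and G. P. Leonardi, A selection principle for the sharp quantitative isoperimetric inequality, \emph{Arch. Ration. Mech. Anal.} 206 (2012).
\bibitem{DHV} G. De Philippis, J. Hirsch and G. Vescovo, Regularity of minimizers for a model of charged droplets, \emph{Comm. Math. Phys.} 401 (2023).
\bibitem{Duft} D. Duft, H. Lebius, B. A. Huber, C. Guet and T. Leisner, Shape oscillations and stability of charged microdroplets, \emph{Phys. Rev. Lett.} 89 (2002).
\bibitem{FiMP} A. Figalli, F. Maggi and A. Pratelli, A mass transportation approach to quantitative isoperimetric inequalities, \emph{Invent. Math.} 182 (2010).
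\bibitem{FF} M. A. Fontelos and A. Friedman, Symmetry-breaking bifurcations of charged drops, \emph{Arch. Ration. Mech. Anal.} 172 (2004).
\bibitem{FKN} R. L. Frank, R. Killip and P. T. Nam, Nonexistence of large nuclei in the liquid drop model, \emph{Lett. Math. Phys.} 106 (2016).
\bibitem{Fug} B. Fuglede, Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$, \emph{Trans. Amer. Math. Soc.} 314 (1989).
\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, The sharp quantitative isoperimetric inequality, \emph{Ann. of Math.} 168 (2008).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{GNR15} M. Goldman, M. Novaga and B. Ruffini, Existence and stability for a non-local isoperimetric model of charged liquid drops, \emph{Arch. Ration. Mech. Anal.} 217 (2015).
\bibitem{GNR} M. Goldman, M. Novaga and B. Ruffini, Rigidity of the ball for an isoperimetric problem with strong capacitary repulsion, arXiv preprint (2022).
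\bibitem{HS} Z. Hashin and S. Shtrikman, A variational approach to the theory of the effective magnetic permeability of multiphase materials, \emph{J. Appl. Phys.} 33 (1962).
\bibitem{Maggi} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.
\bibitem{MV} E. Mukoseeva and G. Vescovo, Minimality of the ball for a model of charged liquid droplets, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 40 (2023).
\bibitem{MN} C. B. Muratov and M. Novaga, On well-posedness of variational models of charged drops, \emph{Proc. R. Soc. A} 472 (2016).
\bibitem{MNZ} C. B. Muratov, M. Novaga and P. Zaleski, A variational model of charged drops in dielectrically matched binary fluids: the effect of charge discreteness, \emph{Arch. Ration. Mech. Anal.} 248 (2024).
\bibitem{Ray} Lord Rayleigh, On the equilibrium of liquid conducting masses charged with electricity, \emph{Phil. Mag.} 14 (1882).
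\end{thebibliography}

\end{document}
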